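\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Virtually Cohen--Macaulay curves]{A short proof that unions of coordinate lines \\ are virtually Cohen--Macaulay}
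\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subscheme of a product of projective spaces is virtually Cohen--Macaulay if its structure sheaf can be resolved by sums of line bundles in as many steps as its codimension. Berkesch, Klein, Loper, and Yang established this property for equidimensional Stanley--Reisner curves by computing the homology of links in an enlarged simplicial complex.

We give an elementary proof of their theorem. We write down a module that represents the structure sheaf and has a filtration with one quotient for each component of the curve, each resolved by a Koszul complex. The key fact is that a binary form of positive degree can take arbitrary values at two points. In a separate section, we extend the theorem to all sheaves of pure dimension one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$, and let $S$ be its Cox ring. Many graded $S$-modules determine the same sheaf on $X$, and their free resolutions can have different lengths. The \emph{virtual resolutions} of Berkesch, Erman, and Smith \cite{BES} make use of this freedom, since they need to be exact only after sheafification. The length of a virtual resolution is at least the codimension of the sheaf being resolved, and a sheaf that attains this bound is called \emph{virtually Cohen--Macaulay}.

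Berkesch, Klein, Loper, and Yang \cite{BKLY} proved that every equidimensional curve in $X$ defined by a squarefree monomial ideal is virtually Cohen--Macaulay. Their argument reduces to connected curves and treats certain joins using a theorem of Kenshur, Lin, McNally, Xu, and Yu \cite{KLMXY}. In the remaining case, it adds irrelevant faces to the simplicial complex and verifies Reisner's criterion by means of a spectral sequence and a case analysis of links.

Our aim is to prove this theorem directly. Such a curve is a union of lines, each parallel to one factor of $X$. We take the module of sections of all twists of its structure sheaf, and we truncate it at a different degree for each of the $r$ directions. With suitably staggered degrees, the lines can be peeled off one at a time, each leaving behind a polynomial ring. The proof uses no simplicial homology, no higher sheaf cohomology, and no result of \cite{BKLY} or \cite{KLMXY}. It applies to connected and disconnected curves alike.

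\section{Background and Statements of Main Results}

We work over an algebraically closed field $k$ and set $n=\dim X=n_1+\cdots+n_r$. The ring $S=k[x_{i,j}\mid 1\le i\le r,\ 0\le j\le n_i]$ is $\ZZ^r$-graded by $\deg x_{i,j}=e_i$, and degrees are compared coordinatewise. As in \cite{BKLY}, the variable $x_{i,j}$ is said to have \emph{color} $i$. For a coherent sheaf $\cF$ on $X$, put
\[
\Gamma_*(\cF)=\bigoplus_{d\in\ZZ^r}H^0(X,\cF(d)).
\]
This module sheafifies to $\cF$, and so does any submodule that agrees with it in all sufficiently large degrees; see \cite[Appendix to Chapter~6]{CLS}.

A \emph{virtual resolution} of $\cF$, or of a module with sheaf $\cF$, is a complex $F_0\leftarrow F_1\leftarrow\cdots$ of finitely generated graded free $S$-modules whose sheafification resolves $\cF$. If $\cF\ne0$, then its length is at least the codimension of the support of $\cF$ in $X$ \cite[Proposition~2.5]{BES}. The sheaf or module is \emph{virtually Cohen--Macaulay} when some virtual resolution has exactly this length.

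For a set $\sigma$ of variables, let $P_\sigma$ be the ideal generated by the variables outside $\sigma$. A simplicial complex $\Delta$ on the variables has Stanley--Reisner ideal $I_\Delta=\bigcap_\sigma P_\sigma$, where $\sigma$ runs over its facets. Our main purpose is to reprove \cite[Theorem~3.1]{BKLY}, which we do in the following explicit form (see Theorem~\ref{thm:main}).

\begin{thm}
Suppose that $\dim\Delta=r$ and that $V(I_\Delta)\subseteq X$ is nonempty and equidimensional. Then $S/I_\Delta$ is virtually Cohen--Macaulay. If $V(I_\Delta)$ is a curve with $m$ irreducible components, then $S/I_\Delta$ has a virtual resolution whose $p$th term has rank $m\binom{n-1}{p}$.
\end{thm}

Replacing $S/I_\Delta$ by a better module with the same sheaf is a strategy that goes back to \cite{BES}. Brown and Erman \cite{BE} carry it out with a normalization in their proof of a theorem of Hanlon, Hicks, and Lazarev \cite{HHL}. The closest earlier work in this direction is that of Van Tuyl and Yang \cite{VTY}. They give a sufficient condition for the virtual Cohen--Macaulay property in terms of a Cohen--Macaulay or shellable complex mapping onto $\Delta$, and they refer to \cite{BKLY} for curves. Our filtration is a \emph{clean} filtration, the algebraic counterpart of a shelling introduced by Dress \cite{Dress}, and our ordering of the lines is modeled on the usual shelling of a connected graph. The new ingredient is the staggered truncation \eqref{eq:M}.

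The freedom to shift degrees in different directions is also useful without a monomial hypothesis. Combined with Beilinson's resolution of the diagonal, it gives our second result (see Theorem~\ref{thm:curves}), which plays no role in the proof of the first.

\begin{thm}
Every coherent sheaf of pure dimension one on $X$ is virtually Cohen--Macaulay.
\end{thm}

The questions at the end of \cite{BES} ask what determines the minimal length of a virtual resolution, and they single out curves in $\PP^1\times\PP^2$. This theorem supplies an answer for curves that, to our knowledge, is new.

\section{Virtually Cohen--Macaulay unions of coordinate lines}\label{sec:lines}

This section contains the whole proof of the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\dim\Delta=r$ and that $V(I_\Delta)\subseteq X$ is nonempty and equidimensional. Then $S/I_\Delta$ is virtually Cohen--Macaulay. If $V(I_\Delta)$ is a curve with $m$ irreducible components, then $S/I_\Delta$ has a virtual resolution whose $p$th term has rank $m\binom{n-1}{p}$.
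\end{theorem}

Suppose that $\sigma$ consists of two variables $a,b$ of color $i$ and one variable $z_j$ of each color $j\ne i$. We call $L=V(P_\sigma)\cong\PP^1$ a \emph{coordinate line of color $i$}, and we write $S_L=S/P_\sigma$. The $z_j$ have no zeros on $L$, so
\[
S_L=k[a,b][z_j\mid j\neq i]\ \subseteq\ \Gamma_*(\cO_L)=k[a,b][z_j^{\pm1}\mid j\ne i].
\]
Unions of lines will always carry the reduced structure. A union $D$ of coordinate lines other than $L$ is defined by squarefree monomials, so the scheme $D\cap L$ is cut out on $L$ by one of $1$, $a$, $b$, $ab$. By the exact sequence
\[
0\to\cO_{D\cup L}\to\cO_D\oplus\cO_L\to\cO_{D\cap L}\to0,
\]
sections of a line bundle over $D$ and over $L$ glue as soon as they agree at the (at most two) points of $D\cap L$.

\begin{lemma}\label{lem:extend}
Let $D\subseteq C$ be unions of coordinate lines, and let $d\in\ZZ^r$. If $d_i\ge1$ whenever a line of $C$ not contained in $D$ has color $i$, then every section of $\cO_D(d)$ extends to $C$.
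\end{lemma}

\begin{proof}
Add the missing lines one at a time. On such a line, the sections $(\alpha a^{d_i}+\beta b^{d_i})\prod_{j\ne i}z_j^{d_j}$, for $\alpha,\beta\in k$, take every pair of values at the points $a=0$ and $b=0$. One of them therefore glues to the section already constructed.
\end{proof}

Now fix a union $C$ of $m$ coordinate lines. For each color $i$, set
\[
w(i)=(1-i,\ 2-i,\ \dots,\ r-i)\in\ZZ^r,
\]
so that $w(1)\ge w(2)\ge\cdots\ge w(r)$. Define $M=\bigoplus_d M_d\subseteq\Gamma_*(\cO_C)$ by
\begin{equation}\label{eq:M}
M_d=\bigl\{f\in H^0(C,\cO_C(d))\ \big|\ f\text{ vanishes on the lines of color $i$ whenever }d\not\ge w(i)\bigr\}.
\end{equation}
Raising $d$ only removes conditions, so $M$ is an $S$-submodule. There are no conditions when $d\ge w(1)$, so $\widetilde M=\cO_C$.

List the lines $L_1,\dots,L_m$ of $C$ in weakly increasing order of color, and write $C_t=L_1\cup\cdots\cup L_t$, with $C_0=\varnothing$. Among the remaining lines of the current color, choose $L_t$ to meet $C_{t-1}$ whenever this is possible. Let $M^t\subseteq M$ be the submodule of sections that vanish on $C_t$, so that
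\[
M=M^0\supseteq M^1\supseteq\cdots\supseteq M^m=0.
\]

\begin{prop}\label{prop:filtration}
If $L_t$ has color $i$, then $M^{t-1}/M^t\cong S_{L_t}(-d)$, where $d=w(i)+|L_t\cap C_{t-1}|\,e_i$.
\end{prop}

\begin{proof}
Let $u\in\{1,a,b,ab\}$ be the equation of $L_t\cap C_{t-1}$ on $L_t$, and put
\[
g=u\prod_{j\ne i}z_j^{\,j-i}\in H^0(L_t,\cO_{L_t}(d)).
\]
Restriction to $L_t$ embeds $M^{t-1}/M^t$ in $\Gamma_*(\cO_{L_t})$. The image is divisible by $u$, and by \eqref{eq:M} it lives in degrees at least $w(i)$. Hence it is contained in $gS_{L_t}\cong S_{L_t}(-d)$, and we need only show that it contains $g$.

It is enough to find a section $f$ of $\cO_C(d)$ that is zero on $C_{t-1}$ and equals $g$ on $L_t$. Indeed, such an $f$ vanishes on all lines of color less than $i$, while $d\ge w(j)$ for $j\ge i$, so $f\in M^{t-1}$.

If $L_t$ meets $C_{t-1}$, glue $g$ to the zero section on $C_{t-1}$. Every line outside $C_t$ has a color $j\ge i$, and $d_j\ge1$ for all such $j$. So Lemma~\ref{lem:extend} provides $f$.

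If $L_t$ misses $C_{t-1}$, then $u=1$. By our choice of order, the union $E$ of all lines $L_s$ of color $i$ with $s\ge t$ also misses $C_{t-1}$. For $j\ne i$, the sum $\ell_j$ of the variables of color $j$ restricts to a single variable on each line of $E$, and so it has no zeros on $E$. Take the section $\prod_{j\ne i}\ell_j^{\,j-i}$ on $E$, which restricts to $g$ on $L_t$, together with the zero section on $C_{t-1}$. Every line outside $C_{t-1}\sqcup E$ has a color $j>i$, and $d_j=j-i\ge1$. Again Lemma~\ref{lem:extend} provides $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scheme $C=V(I_\Delta)$ is reduced. Its components are the $V(P_\sigma)$ for the facets $\sigma$ that use every color, and $\dim V(P_\sigma)=|\sigma|-r\le1$. By equidimensionality, $C$ is either a finite set or a union of coordinate lines. In the first case, the direct sum of the Koszul complexes of the points is a virtual resolution of length $n$.

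In the second case, each $S_{L_t}$ is the quotient of $S$ by $n-1$ variables, so it is resolved by a Koszul complex of length $n-1$. By Proposition~\ref{prop:filtration} and the horseshoe lemma, $M$ has a free resolution whose $p$th term is the direct sum of the $p$th terms of $m$ shifted Koszul complexes. Since $\widetilde M=\cO_C$, this is a virtual resolution of $S/I_\Delta$ of length $n-1$, the codimension of $C$, with the stated ranks.
\end{proof}

\begin{example}
Consider the cylinder on $\PP^2\times\PP^2$ from \cite[Section~3]{BKLY}, whose Stanley--Reisner ring is not Cohen--Macaulay. Its facets are
\[
x_0x_1y_1,\quad x_1x_2y_2,\quad x_0x_2y_0,\quad x_0y_0y_1,\quad x_1y_1y_2,\quad x_2y_0y_2,
\]
so $C$ is a hexagon. The first three lines have color $1$ and are disjoint. They contribute the generators $y_1,y_2,y_0$ of $M$, in degree $(0,1)$. Each of the last three lines meets two earlier ones. They contribute the generators $y_0y_1/x_0$, $y_1y_2/x_1$, and $y_0y_2/x_2$, in degree $(-1,2)$, each extended by zero from its own line. We obtain a virtual resolution
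\[
S^6\leftarrow S^{18}\leftarrow S^{18}\leftarrow S^6\leftarrow0.
\]
Its length is minimal, though its ranks are not: \cite{BKLY} shows that $C$ is cut out by three equations.
\end{example}

\section{Virtually Cohen--Macaulay sheaves on arbitrary curves}\label{sec:curves}

We now leave the monomial setting, at the cost of a less explicit argument. A nonzero coherent sheaf has \emph{pure dimension one} if all of its nonzero subsheaves have one-dimensional support.

\begin{theorem}\label{thm:curves}
Every coherent sheaf $\cF$ of pure dimension one on $X$ is virtually Cohen--Macaulay.
\end{theorem}

Call a resolution by finite sums of line bundles \emph{short} if its length is at most $n-1$. Applying $\Gamma_*$ turns it into a virtual resolution, so our task is to find a short resolution of $\cF$. Write $\pi_i\colon X\to\PP^{n_i}$ for the projections. The following lemma is a relative version of the proof of \cite[Proposition~1.2]{BES}.

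\begin{lemma}\label{lem:finite}
Let $\cA$ have pure dimension one, and suppose that $\pi_i$ is finite on its support. For every $c\in\ZZ$, there is a short resolution of $\cA$ whose summands $\cO(d)$ all satisfy $d_j\ge c$ for $j\ne i$.
\end{lemma}

\begin{proof}
It suffices to achieve $d_j\ge-n_j$ for $j\neq i$, since we may apply this to a twist of $\cA$ and then twist back. Write $X=\PP^{n_i}\times Y$. The diagonal of $Y\times Y$ has a resolution $\cK$ of length $\dim Y$ whose terms are sums of bundles $\cO_Y(-v)\boxtimes\cV_v$, where $0\le v_j\le n_j$ and $\cV_v$ is a vector bundle on $Y$ \cite[Lemma~2.1]{BES}.

Let $q_1,q_2\colon\PP^{n_i}\times Y\times Y\to X$ be the two projections. Pull back $\cK$, tensor with $q_2^*\cA$, and apply $q_{1*}$. Exactness is preserved, because the diagonal and the terms of $\cK$ are flat over the second copy of $Y$, and $q_1$ is finite on the support of $q_2^*\cA$. The result is a resolution of $\cA$ of length at most $\dim Y$ whose terms are sums of the sheaves
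\[
\cG_v\boxtimes\cO_Y(-v),\qquad\text{where }\cG_v=\pi_{i*}(\cA\otimes\cV_v).
\]

Each $\cG_v$ has pure dimension one on $\PP^{n_i}$. Its pushforward under a general linear projection to $\PP^1$ is therefore a vector bundle, and hence a sum of line bundles. Thus $\Gamma_*(\cG_v)$ is a finitely generated free module over a polynomial ring in two linear forms. By the Auslander--Buchsbaum formula, it has projective dimension $n_i-1$ over $k[x_{i,0},\dots,x_{i,n_i}]$. It follows that
\[
\Gamma_*(\cG_v\boxtimes\cO_Y(-v))=\Gamma_*(\cG_v)\otimes_k\Gamma_*(\cO_Y)(-v)
\]
has a free $S$-resolution of length $n_i-1$ whose summands $S(d)$ satisfy $d_j=-v_j$ for $j\ne i$.

Apply $\Gamma_*$ to our resolution of $\cA$, and replace its terms by these free resolutions using iterated mapping cones. This yields a quasi-isomorphic free complex of length at most $\dim Y+n_i-1=n-1$, whose sheafification is the desired resolution.
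\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
We use induction on the number of irreducible components of the support of $\cF$. Choose $i$ so that $\pi_i$ is nonconstant on some component, and let $Z$ be the union of the components on which it is nonconstant. Let $\cA\subseteq\cF$ be the largest subsheaf supported on $Z$, and set $\cQ=\cF/\cA$. Lemma~\ref{lem:finite} applies to $\cA$, so we may assume that $\cQ\ne0$.

The sheaf $\cQ$ is supported on the remaining components. It agrees with $\cF$ off $Z$ and has no nonzero subsheaf supported on $Z$, so it has pure dimension one. By induction, it has a short resolution $\cE'$. Since $\pi_i$ maps the support of $\cQ$ to a finite set, some linear form of color $i$ has no zeros there. Hence $\cQ(-e_i)\cong\cQ$, and $\cE'(-Ne_i)$ also resolves $\cQ$ for every $N\ge0$.

Take a short resolution $\cE$ of $\cA$ from Lemma~\ref{lem:finite}, with $c$ at least as large as every coordinate of every twist in $\cE'$. Then replace $\cE'$ by $\cE'(-Ne_i)$ for $N\gg0$. Now $d\ge d'$ for all summands $\cO(d)$ of $\cE$ and $\cO(d')$ of $\cE'$, so $\Ext^{s}(\cE'_p,\cE_q)=0$ for $s>0$ and all $p,q$. The syzygy sheaves $\cZ_0=\cA,\cZ_1,\dots$ of $\cE$ have finite resolutions by terms of $\cE$, and therefore $\Ext^1(\cE'_p,\cZ_p)=0$ for all $p$. This is the lifting property needed at the $p$th step of the horseshoe lemma for $0\to\cA\to\cF\to\cQ\to0$. We obtain a short resolution of $\cF$ with terms $\cE_p\oplus\cE'_p$.
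\end{proof}

Purity cannot be dropped. If a sheaf has an associated closed point, then its shortest virtual resolution has length $n$, by \cite[Propositions~1.2 and~2.5]{BES}. So the shortest virtual resolution of a sheaf with one-dimensional support has length $n-1$ if the sheaf is pure and length $n$ otherwise.

\begin{thebibliography}{KLMXY20}

\bibitem[BES20]{BES}
C.~Berkesch, D.~Erman, and G.~G. Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. \textbf{7} (2020), no.~4, 460--481. arXiv:1703.07631.

\bibitem[BKLY21]{BKLY}
C.~Berkesch, P.~Klein, M.~C. Loper, and J.~Yang, \emph{Homological and combinatorial aspects of virtually Cohen--Macaulay sheaves}, Trans. London Math. Soc. \textbf{8} (2021). arXiv:2012.14047.

\bibitem[BE23]{BE}
M.~K. Brown and D.~Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev Theorem}, arXiv:2303.14319.

\bibitem[CLS11]{CLS}
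D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, Providence, RI, 2011.

\bibitem[Dre93]{Dress}
A.~Dress, \emph{A new algebraic criterion for shellability}, Beitr\"age Algebra Geom. \textbf{34} (1993), no.~1, 45--55.

\bibitem[HHL23]{HHL}
A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, arXiv:2303.03763.

\bibitem[KLMXY20]{KLMXY}
N.~Kenshur, F.~Lin, S.~McNally, Z.~Xu, and T.~Yu, \emph{On virtually Cohen--Macaulay simplicial complexes}, arXiv:2007.09443.

\bibitem[VTY23]{VTY}
A.~Van Tuyl and J.~Yang, \emph{Conditions for virtually Cohen--Macaulay simplicial complexes}, arXiv:2311.17806.

\end{thebibliography}

\end{document}
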